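# Short proofs of well-posedness and explicit bounds for scattering by rough surfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs that four problems of time harmonic scattering are well-posed at arbitrary frequency:

i) scattering by an inhomogeneous layer above a sound soft rough surface;

ii) scattering by a Lipschitz impedance surface;

iii) transmission through an inhomogeneous layer;

iv) the three-dimensional Dirichlet problem above a Lipschitz graph, with its Brakhage–Werner integral equation.

These are the four main results of Baden-Riess's thesis, and our explicit bounds are at least as good as those proved there. For i)–iii) we test the equation with the solution minus a vertical dilation of itself. For iv) we join the integral operator to a large multiple of the identity. No boundary or coefficient is approximated by a smooth one.

## 1. Introduction

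### 1.1 Preamble

The thesis [1] has one main theorem for each problem. We prove its Theorems 2.3, 3.3 and 4.2 together as Theorem 1, and its Theorems 5.5–5.7 as Theorem 2. Its auxiliary ellipticity results (Theorems 2.2 and 3.2) are direct applications of the Lax–Milgram lemma and are not revisited. Remarks 1 and 2 compare constants and correct some misprints.

We write $x=(\tilde x,x_n)\in\mathbb R^n$, $n=2,3$, $U_H=\{x_n>H\}$ and $\Gamma_H=\partial U_H$. A hat denotes the Fourier transform in $\tilde x$. For a Lipschitz constant $L$ we put $L'=\sqrt{1+L^2}$.

### 1.2 The radiation condition

For a constant $k>0$ let $z(\xi)=\sqrt{|\xi|^2-k^2}$ if $|\xi|\ge k$, and $z(\xi)=-i\sqrt{k^2-|\xi|^2}$ otherwise. A function $u$ *radiates above* $\Gamma_H$ if $u|_{\Gamma_H}\in L^2$ and
$$\hat u(\xi,s)=e^{-z(\xi)(s-H)}\hat u(\xi,H),\qquad s>H.$$
Radiation downwards is defined by reflection. Let $T$ be the Fourier multiplier with symbol $z$.

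For $a>H$ the slice $u(\cdot,a)$ depends smoothly on $a$ in every Sobolev space, and $\partial_nu=-Tu$ on $\Gamma_a$. By Plancherel's theorem, with the unitary transform,
$$F:=\operatorname{Im}\int_{\Gamma_a}\bar u\,\partial_nu=\int_{|\xi|<k}|z||\hat u|^2\ge0,$$
and
$$\int_{\Gamma_a}\big(|\partial_nu|^2-|\nabla_{\tilde x}u|^2+k^2|u|^2\big)=2\int_{|\xi|<k}|z|^2|\hat u|^2\le2kF.\tag{1}$$

### 1.3 Literature review

The variational approach is due to Chandler-Wilde and Monk [4]. From them we take (1), the multiplier $x_n\partial_nu$ and the reduction in Lemma 1. The method was extended in [1], and further treatments of i)–iii) appear in [2, 5, 10, 11]. In [1] the Rellich identity is proved three times, each time for smooth data. The coefficients are then mollified and, for i) and ii), the boundary is approximated.

Lemma 2 replaces all of this. Dilations have long been used to prove virial identities [15], and one-sided difference quotients to study nonsmooth domains [13]. Here the term that is hard to evaluate on a rough boundary is a square of favourable sign, and can be dropped. Our final estimates follow [1], and for iii) they go back to Chandler-Wilde and Zhang [6].

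For Lyapunov surfaces, iv) was solved by Chandler-Wilde, Heinemeyer and Potthast [3]. The proof in [1] assumes their theorems and establishes strong convergence of the singular integral operators along smooth approximations of the surface. We use neither step. We keep the two-sided Rellich argument of [3, 14]. To it we add the shift by multiples of the identity that Escauriaza, Fabes and Verchota [8] used for the Laplacian. The only deep result we quote is the Coifman–McIntosh–Meyer theorem for the Laplace kernel, which [1] also needs.

# Part I. Variational methods

## 2. The boundary value problems and variational formulation

In each problem we seek a solution of $\Delta u+k^2u=g$ that belongs to $H^1$ on every horizontal slab of the domain. The source $g\in L^2$ is supported in a region $\Sigma$, and $u$ radiates away from $\Sigma$.

**i) The layer problem.** The domain satisfies $U_{f_+}\subset D\subset U_{f_-}$ and $D+se_n\subset D$ for $s>0$. No regularity is assumed. Let $H\ge f_+$, $\Sigma=D\setminus\overline{U_H}$ and $d=H-f_-$. The coefficient $k\in L^\infty(D)$ equals $k_+>0$ in $U_H$, and $\operatorname{Im}k^2\ge0$. On almost every vertical line in $D$, after a change on a null set,
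$$\operatorname{Re}k^2+\lambda_1x_n+\lambda_2\int_{-\infty}^{x_n}\operatorname{Im}k^2(\tilde x,s)\,ds\quad\text{is non-decreasing}.\tag{2}$$
Here $0\le\lambda_1<4/d^3$, $\lambda_2\ge0$, and $k$ is extended by zero. The Dirichlet condition is imposed through the space $V=\{\phi|_\Sigma:\phi\in H^1_0(D)\}$. Put $t(u,v)=\int_{\Gamma_H}\bar v\,Tu$.

**ii) The impedance problem.** Here $D$ lies above the graph $\Gamma$ of an $L$-Lipschitz function with $f_-\le f\le f_+<H$. Define $\Sigma$ and $d$ as in i), and let $k=k_+>0$ be constant. On $\Gamma$ the outward normal derivative of $u$ equals $ik\beta u$, where $|\beta|\le\beta_\infty$ and $\operatorname{Re}\beta\ge\eta>0$. Put $V=H^1(\Sigma)$ and
$$t(u,v)=\int_{\Gamma_H}\bar v\,Tu-ik\int_\Gamma\beta u\bar v.$$

**iii) The transmission problem.** The domain is $\mathbb R^n$, $\Sigma=\{h_-<x_n<h_+\}$ and $d=h_+-h_-$. The coefficient $k\in L^\infty$ is real, and equals $k_+>0$ above $\Sigma$ and $k_->0$ below it. For some $h_0\in[h_-,h_+]$, $k^2$ is non-increasing in $x_n$ below $h_0$ and non-decreasing above $h_0$. Thus
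$$p:=k_\pm^2-k^2\ge0\qquad\text{where }\pm(x_n-h_0)>0.$$
We assume that $p\ge\lambda_3>0$ on a set $\mathcal C=\{|x_n-f(\tilde x)|<\epsilon\}\subset\Sigma$, with $f$ measurable and $\epsilon>0$. Put $V=H^1(\Sigma)$ and $t(u,v)=\sum_\pm\int_{\Gamma_{h_\pm}}\bar v\,T_\pm u$, where $T_\pm$ corresponds to $k_\pm$.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Sigma)$, and put $\|u\|_V^2=\|\nabla u\|^2+k_+^2\|u\|^2$. In all three cases the form
$$b(u,v)=(\nabla u,\nabla v)-(k^2u,v)+t(u,v)$$
is bounded on $V$ by the trace theorem. The variational problem is to find $u\in V$ with
$$b(u,v)=-(g,v),\qquad v\in V.\tag{3}$$

To relate (3) to the boundary value problem, note that $\int_0^{a-H}|e^{-zs}|^2ds=O((1+|\xi|)^{-1})$. A radiating field with trace in $H^{1/2}(\Gamma_H)$ is therefore in $H^1$ of the slab $H<x_n<a$. For $v\in H^1$ of that slab, Green's formula gives
$$\int_{H<x_n<a}(\nabla u\cdot\nabla\bar v-k_+^2u\bar v)=\int_{\Gamma_H}\bar v\,Tu-\int_{\Gamma_a}\bar v\,Tu.$$
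The same holds below $\Sigma$ in iii). Hence (3) is equivalent to the boundary value problem. Moreover, the radiating extension of a solution still satisfies (3) when the bounding planes are moved outwards.

## 3. Analysis of the variational problem at arbitrary frequency

Let $k_\infty$ be the essential supremum of $|k|$, taken over $\Sigma$ in i) and ii) and over $\mathbb R^n$ in iii). Put $\kappa_\pm=k_\pm d$ and $\kappa_\infty=k_\infty d$. Let $\theta=\max(0,-\operatorname{ess\,inf}\arg\beta)<\pi/2$ in ii), and $\theta=0$ otherwise. Define $M$ as follows.

i) $M=d^2B_0/A_0$, where $A_0=2-\lambda_1d^3/2$ and $B_0=1+2\sqrt2+2\kappa_++\lambda_2d+2\kappa_\infty^2/A_0$.

ii) $k^2M=\kappa_+^2(1+\sec\theta)+\kappa_+\big[2+\kappa_+^2(1+\beta_\infty^2L')\big]/\eta$.

iii) $M^2=N^2c^2+2Nd^2$, where $c=1+2\kappa_++2\kappa_-$ and $N=d^2+2d(1+2\kappa_\infty^2)/(\epsilon\lambda_3)$.

Finally, let $C^2=(k_+^2+k_\infty^2)M^2+M\sec\theta$.

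**Theorem 1.** *In each of the cases i)–iii), for every bounded antilinear functional $\mathcal G$ on $V$ there is exactly one $u\in V$ with $b(u,\cdot)=\mathcal G$, and*
$$\|u\|_V\le\sec\theta\,\big[1+(k_++k_\infty^2/k_+)C\big]\,\|\mathcal G\|_{V^*}.\tag{4}$$
*In particular the boundary value problem has exactly one solution, and this satisfies $\|u\|_V\le C\|g\|$.*

**Remark 1.** In case i) the constants are those of [1].

In case ii) the constant of [1] is $E=2\sqrt2E_0+\sec\theta/(4\sqrt2)$, where $E_0$ is $k^2M$ with $1+\sec\theta$ increased to $\sqrt2+\sec\theta$ and $L'$ increased to $1+L$. Hence $k^2C^2\le2E_0^2+E_0\sec\theta\le E^2$. Theorem 3.3 of [1] labels its hypothesis (A2), but its section and its proof assume $\operatorname{Re}\beta\ge\eta$, as we do.

In case iii) the constant $C_1$ of [1] is obtained from $k_\infty C$ by increasing $k_+$ to $k_\infty$ in the formula for $C$, and increasing $k_\infty^2N$ to
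$$P=\kappa_\infty^2+4\kappa_\infty k_\infty L'\big[\epsilon+2(1+4\kappa_\infty^2)/(\epsilon\lambda_3)\big].$$
Since $2\epsilon\le d$ and $\lambda_3\le k_\infty^2$, we have $P\ge k_\infty^2N+12$, whence $C_1\ge k_\infty C+1$. So (4) also implies the differently bracketed bound printed in Theorem 4.2 of [1].

We now turn to the proof. For a solution of (3) write
$$q=\operatorname{Re}k^2,\quad\sigma=\operatorname{Im}k^2,\quad e=|\nabla u|^2-q|u|^2,\quad X=\|\partial_nu\|,\quad Y=\|g\|\|u\|.$$
The symbol $z$ has argument $0$ or $-\pi/2$. With the definition of $\theta$, this gives $\operatorname{Re}(e^{i\theta}t(u,u))\ge0$ and $\operatorname{Im}t(u,u)\le0$. Taking $v=u$ in (3), and noting that $\theta=0$ or $\sigma=0$, we obtain
$$\int e\le Y\sec\theta,\qquad\int\sigma|u|^2+|\operatorname{Im}t(u,u)|\le Y.\tag{5}$$
These inequalities remain valid when the bounding planes are moved outwards.

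**Lemma 1.** *Theorem 1 holds provided that every solution of (3) satisfies $\|u\|\le M\|g\|$.*

*Proof.* By (5), $\|u\|_V^2\le(k_+^2+k_\infty^2)\|u\|^2+Y\sec\theta\le C^2\|g\|^2$.

Now let $b(u,\cdot)=\mathcal G$. The form $b_0=(\cdot,\cdot)_V+t$ satisfies $\operatorname{Re}(e^{i\theta}b_0(v,v))\ge\cos\theta\|v\|_V^2$. By the Lax–Milgram lemma there is $u_0$ with $b_0(u_0,\cdot)=\mathcal G$ and $\|u_0\|_V\le\sec\theta\|\mathcal G\|_{V^*}$. Then $u-u_0$ solves (3) with $g=-(k^2+k_+^2)u_0$, and (4) follows.

Thus $u\mapsto b(u,\cdot)$ is injective with closed range. Since $z$ is even, $b(u,v)=b(\bar v,\bar u)$. If $b(\cdot,v)=0$, then $b(\bar v,\cdot)=0$ and so $v=0$. The range is therefore also dense. ∎

The next lemma supplies the a priori bound in all three cases. For $\lambda=1+\delta>1$ put
$$u_\lambda(x)=u(\tilde x,x_n/\lambda),\qquad\Omega_\lambda=\{(\tilde x,x_n/\lambda):x\in\Omega\}.$$

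**Lemma 2.** *Let $\Omega$ be open and of bounded height, with $\Omega_\lambda\subset\Omega$ for all $\lambda>1$. Let $q\in L^\infty(\Omega)$ be real, $u\in H^1(\Omega)$, $e=|\nabla u|^2-q|u|^2$ and $v=u-u_\lambda$. As $\delta\downarrow0$, we have $v/\delta\to x_n\partial_nu$ in $L^2(\Omega)$, and*
$$\frac2\delta\operatorname{Re}\int_\Omega(\nabla u\cdot\nabla\bar v-qu\bar v)\ge\int_\Omega\big(2|\partial_nu|^2-e\big)+I_\delta+\frac1\delta\int_{\Omega\setminus\Omega_\lambda}e+o(1),\tag{6}$$
*where*
$$I_\delta=\frac\lambda\delta\int_{\Omega_\lambda}\big(q(\tilde x,\lambda x_n)-q(x)\big)|u|^2.$$

*Proof.* The first claim follows from $v=\int_1^\lambda s^{-2}x_n(\partial_nu)_s\,ds$ and the continuity of dilations in $L^2$.

Let $a(u,v)=\int_\Omega(\nabla u\cdot\nabla\bar v-qu\bar v)$. This form is Hermitian, so
$$2\operatorname{Re}a(u,v)=a(u,u)-a(u_\lambda,u_\lambda)+a(v,v).$$
Dropping $\int|\nabla v|^2$ gives $a(v,v)\ge-O(\delta^2)$. A change of variable gives
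$$a(u,u)-a(u_\lambda,u_\lambda)=\int_{\Omega\setminus\Omega_\lambda}e+\int_{\Omega_\lambda}\big((\lambda-\lambda^{-1})|\partial_nu|^2-\delta e\big)+\delta I_\delta.$$
Divide by $\delta$, and note that $\Omega_\lambda$ increases to $\Omega$ as $\delta\downarrow0$. ∎

We shall also use two consequences of the Cauchy–Schwarz inequality. On an interval of length at most $d$, for any point $s$ in it,
$$\int|u|^2\le2d|u(s)|^2+d^2\int|u'|^2,\qquad\text{and}\qquad\int|u|^2\le\frac{d^2}2\int|u'|^2\ \text{ if }u(s)=0.\tag{7}$$

**Lemma 3.** *In cases i) and iii), every solution of (3) satisfies $\|u\|\le M\|g\|$.*

*Proof.* Choose the origin so that $f_-=0$ in i), and $h_0=0$ in iii). Then $|x_n|\le d$ on $\Sigma$. Let $\Omega=\{a_-<x_n<a_+\}$. In i) take $a_-=0$ and $a_+>H$, extend $u$ by zero outside $D$, and omit all terms below that involve $a_-$. In iii) take $a_-<h_-$ and $a_+>h_+$.

The function $v=u-u_\lambda$ is an admissible test function in the enlarged region. In i) this is because the dilation moves points of $D$ upwards, and so maps $H_0^1(D)$ into itself. With $\partial_\nu$ the outward derivative on $\Gamma_{a_\pm}$, (3) reads
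$$\int_\Omega(\nabla u\cdot\nabla\bar v-qu\bar v)=(i\sigma u-g,v)+\sum_\pm\int_{\Gamma_{a_\pm}}\bar v\,\partial_\nu u.$$
By §1.2, $v/\delta\to|a_\pm|\partial_\nu u$ in $L^2(\Gamma_{a_\pm})$ and $\delta^{-1}\int_{\Omega\setminus\Omega_\lambda}e\to\sum_\pm|a_\pm|\int_{\Gamma_{a_\pm}}e$. Hence (6) yields
$$2X^2+\liminf I_\delta\le\int_\Omega e+\sum_\pm|a_\pm|\int_{\Gamma_{a_\pm}}\big(2|\partial_nu|^2-e\big)+2d\big(\|g\|+\|\sigma u\|\big)X.$$
The integrals over the planes are those in (1), and by (5) each flux is at most $Y$. Therefore
$$2X^2+\liminf I_\delta\le(1+2a_+k_++2|a_-|k_-)Y+2d\big(\|g\|+\|\sigma u\|\big)X.\tag{8}$$

*Case i).* By (2), Lebesgue's differentiation theorem on vertical lines and dominated convergence,
$$\liminf I_\delta\ge-\int_\Omega x_n(\lambda_1+\lambda_2\sigma)|u|^2.$$
By (5), $\int\sigma|u|^2\le Y$ and $\|\sigma u\|\le k_\infty Y^{1/2}$. By (7), $\|u\|\le dX/\sqrt2$. Letting $a_+\downarrow H$ in (8) gives
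$$A_0X^2\le(1+2\kappa_++\lambda_2d)Y+2d\|g\|X+2\kappa_\infty Y^{1/2}X.$$
The last term is at most $A_0X^2/2+2\kappa_\infty^2Y/A_0$, and $Y\le d\|g\|X/\sqrt2$. So $X\le\sqrt2\,dB_0\|g\|/A_0$, and $\|u\|\le M\|g\|$.

*Case iii).* Monotonicity gives $I_\delta\ge0$. Also $q(\tilde x,\lambda x_n)-q(x)=p(x)-p(\tilde x,\lambda x_n)$, and $p$ vanishes outside $\Sigma$. For small $\delta$ a change of variable therefore gives
$$I_\delta=\frac1\delta\int_\Sigma p\,\big(\lambda|u|^2-|u_\lambda|^2\big)\longrightarrow I:=\int_\Sigma p\,\big(|u|^2+2\operatorname{Re}(\bar u\,x_n\partial_nu)\big).$$
Since $0\le p\le k_\infty^2$,
$$I\ge\frac{\lambda_3}2\int_{\mathcal C}|u|^2-2\kappa_\infty^2X^2.$$
Let $a_\pm\to h_\pm$ in (8), where now $\sigma=0$. We get $X^2+I\le\mathcal E:=cY+d^2\|g\|^2$. As $I\ge0$, it follows that $X^2\le\mathcal E$ and $\int_{\mathcal C}|u|^2\le2(1+2\kappa_\infty^2)\mathcal E/\lambda_3$.

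Averaging (7) over $|s-f(\tilde x)|<\epsilon$ gives
$$\|u\|^2\le\frac d\epsilon\int_{\mathcal C}|u|^2+d^2X^2\le N\mathcal E\le\tfrac12\|u\|^2+\tfrac12M^2\|g\|^2.\qquad∎$$

**Lemma 4.** *In case ii), every solution of (3) satisfies $\|u\|\le M\|g\|$.*

*Proof.* Choose the origin so that $H=0$, and take $\Omega=\Sigma$. Then $I_\delta=0$ and $v=u-u_\lambda$ vanishes on $\Gamma_0$. Thus (3) reads
$$\int_\Sigma(\nabla u\cdot\nabla\bar v-k^2u\bar v)=-(g,v)+ik\int_\Gamma\beta u\bar v.$$
The layer $\Lambda=\Omega\setminus\Omega_\lambda$ lies between the graphs of $f$ and $f/\lambda$, so its height is at most $\delta d$. Write $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. Integration along vertical segments gives
$$\|v\|_\Gamma^2\le L'\delta d\int_\Lambda|\nabla u|^2,\qquad\|u\|_{L^2(\Lambda)}\le(\delta d)^{1/2}\|u\|_\Gamma+\delta dX.$$
Consequently
$$\frac{2k\beta_\infty}\delta\|u\|_\Gamma\|v\|_\Gamma\le\frac1\delta\int_\Lambda|\nabla u|^2+k^2\beta_\infty^2L'd\|u\|_\Gamma^2\le\frac1\delta\int_\Lambda e+k^2d(1+\beta_\infty^2L')\|u\|_\Gamma^2+o(1).$$
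The integral of $e$ over $\Lambda$ cancels the same term in (6). Using (5) and $2d\|g\|X\le X^2+d^2\|g\|^2$, we find
$$X^2\le Y\sec\theta+d^2\|g\|^2+k^2d(1+\beta_\infty^2L')\|u\|_\Gamma^2.$$
By (5), $k\eta\|u\|_\Gamma^2\le Y$. By (7), $\|u\|^2\le2d\|u\|_\Gamma^2+d^2X^2$. Together these give
$$\|u\|^2\le(M-d^2)\|g\|\|u\|+d^4\|g\|^2,$$
which implies $\|u\|\le M\|g\|$. ∎

Lemmas 1, 3 and 4 prove Theorem 1.

# Part II. Integral equation methods

## 4. The rough surface scattering problem

Now $n=3$, $k>0$ is constant, and $D$ lies above the graph $\Gamma$ of an $L$-Lipschitz function with $0<f_-\le f\le f_+$. The unit normal $\nu$ points **into** $D$, and $J=1/\nu_3\le L'$. From here on $\|\cdot\|$ is the norm of $L^2(\Gamma)$.

Superscripts $\pm$ denote non-tangential limits from above and below $\Gamma$. They are taken in vertical cones of a fixed slope $L^*>L$. A function $w$, defined in $D$ or in $U_0\setminus\Gamma$, is called *dominated* if
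$$\tilde x\mapsto\sup_{s\le H}|w(\tilde x,s)|$$
belongs to $L^2(\mathbb R^2)$ for every $H\ge f_+$. The supremum is over those $s$ for which $w$ is defined.

**The boundary value problem.** Given $g\in L^2(\Gamma)$, find a dominated $v\in C^2(D)$ with $\Delta v+k^2v=0$, which radiates above $\Gamma_H$ for all $H\ge f_+$ and satisfies $v^+=g$ almost everywhere.

If $\Gamma_{f_+}$ meets $\Gamma$, the trace on it is the limit from above. By dominated convergence it is enough to check the radiation condition for $H>f_+$.

Let $\Phi(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$ and $G(x,y)=\Phi(x,y)-\Phi(x,y')$, where $y'=(\tilde y,-y_3)$. Write $\Phi_0,G_0$ for these kernels at $k=0$. The layer potentials are
$$\mathcal S\phi(x)=\int_\Gamma G(x,y)\phi(y)\,ds(y),\qquad\mathcal D\phi(x)=\int_\Gamma\frac{\partial G(x,y)}{\partial\nu(y)}\phi(y)\,ds(y).$$
Let $S$, $K$ and $K'$ be the principal value operators on $\Gamma$ with kernels $2G$, $2\partial G/\partial\nu(y)$ and $2\partial G/\partial\nu(x)$. For $\eta>0$ put $A=I+K-i\eta S$ and $A'=I+K'-i\eta S$.

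**Theorem 2.** *The operators $S$ and $K$ are bounded on $L^2(\Gamma)$. The operator $A$ is invertible, with*
$$\|A^{-1}\|\le B_*:=L'\Big[(L'+L)^2+\big(1+L/\sqrt{L'}\big)^2k^2/\eta^2\Big]^{1/2}.$$
*The boundary value problem has exactly one solution, namely $v=2(\mathcal D-i\eta\mathcal S)A^{-1}g$.*

**Remark 2.** The bound in [1] is
$$B=\tfrac12\Big(1+\big[3L'(5L'+6L^2)k^2/\eta^2+6(L'+3L^2)^2\big]^{1/2}\Big).$$
We have $B_*\le B$, because $(L'+L\sqrt{L'})^2\le2L'(L'+L^2)$ and $L'(L'+L)\le\frac65(L'+3L^2)$.

In [1], $\eta^2$ is misprinted as $\eta$. That version is false for small $\eta$: if $f\equiv\pi/(2k)$, the symbol of $A$ at $\xi=0$ is $2\eta/k$. Also, the text of [1] directs $\nu$ out of $D$, but its jump relations require the orientation used here.

We quote the following result [7, 14]; see also [12, Chapter 15].

**Theorem (Coifman–McIntosh–Meyer, with the jump relations).** *Let $\Gamma$ be a Lipschitz graph, $\phi\in L^2(\Gamma)$ and $W(x)=\int_\Gamma\nabla_x\Phi_0(x,y)\phi(y)\,ds(y)$. The non-tangential maximal functions of $W$, from either side, have $L^2$ norm at most a constant times $\|\phi\|$. For $x\in\Gamma$ the integrals over $|\tilde x-\tilde y|>\epsilon$ converge as $\epsilon\to0$, almost everywhere and in $L^2$, to a function $W_0$. Moreover $W^\pm=W_0\mp\frac12\phi\nu$ almost everywhere.*

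## 5. Properties of the layer potentials

**Lemma 5.** *The operators $S,K,K'$ are bounded, and $A'$ is the transpose of $A$. For $\phi\in L^2(\Gamma)$ the potentials $u=\mathcal S\phi$ and $\mathcal D\phi$ solve the Helmholtz equation in $U_0\setminus\Gamma$, vanish on $\Gamma_0$ and radiate above each $\Gamma_H$, $H>f_+$. The functions $u$, $\nabla u$ and $\mathcal D\phi$ are dominated, and*
$$u^\pm=\tfrac12S\phi,\quad(\mathcal D\phi)^+=\tfrac12(I+K)\phi,\quad\nu\cdot\nabla u^-=\tfrac12(I+K')\phi,\quad\nabla u^+=\nabla u^--\phi\nu.\tag{9}$$

*Proof.* Fix $H\ge f_+$, restrict to $0\le x_3\le H$ and $y\in\Gamma$, and put $r=|\tilde x-\tilde y|$. We split $G=G_0+Q$.

*The kernel $G_0$.* We have $|G_0|\le c\,r^{-1}(1+r)^{-2}$, which is integrable over $\mathbb R^2$. Young's inequality gives the maximal bound for its potential. If $x$ lies in a cone with vertex $x_0\in\Gamma$, then $|x-y|\ge c'|x_0-y|$ for $y\in\Gamma$. So dominated convergence gives non-tangential limits, with no jump.

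For the first derivatives of $G_0$, apply the quoted theorem to $\Gamma$ and to its mirror image in $\Gamma_0$. This gives the maximal bounds, the jumps in (9) and, by Fubini's theorem for the truncated kernels, the statement about transposes.

*The kernel $Q$.* Let $P$ be $Q$ or one of its first derivatives in $x$ or $y$. We have $Q=\omega(|x-y|)-\omega(|x-y'|)$ with $\omega(\rho)=(e^{ik\rho}-1)/(4\pi\rho)$. Hence $P$ is bounded, and continuous for $x\ne y$. Since $|x-y'|-|x-y|=O(r^{-1})$, it is also $O(r^{-2})$. Thus for $\varphi\in L^2(\mathbb R^2)$ the function
$$w(x)=\int P\big(x,(\tilde y,f(\tilde y))\big)\varphi(\tilde y)\,d\tilde y$$
is continuous across $\Gamma$. We must bound its vertical maximal function in $L^2$.

Weyl's formula states that
$$\int e^{-i\xi\cdot\tilde x}G\big((\tilde x,s),(0,t)\big)\,d\tilde x=\frac{e^{-z|s-t|}-e^{-z(s+t)}}{2z}.\tag{10}$$
For $G_0$, replace $z$ by $|\xi|$. So $Q$ has symbol $\Psi(s+t)-\Psi(s-t)$, where
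$$\Psi(\rho)=\frac12\int_0^{|\rho|}\big(e^{-z\tau}-e^{-|\xi|\tau}\big)\,d\tau.$$
This function is $C^2$ in $\rho$, with Lipschitz second derivative. For $|\xi|\ge2k$ we have $|\xi|/2\le z\le|\xi|$ and $|\xi|-z\le k^2/|\xi|$. The mean value theorem in the exponent then gives
$$|\Psi^{(j)}(\rho)|\le c(1+|\xi|)^{j-3},\qquad0\le j\le3,\quad|\rho|\le2H.$$
For $|\xi|\le2k$ this bound is immediate. Hence the symbol $m(\xi,s,t)$ of $P$ is bounded, together with $\partial_sm$, $\partial_tm$ and $\partial_s\partial_tm$.

For compactly supported $\varphi$, the fundamental theorem of calculus in $t$ gives
$$\hat w(\xi,s)=m(\xi,s,0)\hat\varphi(\xi)+\int_0^{f_+}\partial_tm(\xi,s,t)\,\big(\varphi1_{\{f>t\}}\big)^{\wedge}(\xi)\,dt.$$
By Plancherel's theorem, $w(\cdot,s)$ and $\partial_sw(\cdot,s)$ have $L^2$ norm at most $c\|\varphi\|_{L^2}$, uniformly in $s$. Since
$$\sup_{0\le s\le H}|w(\cdot,s)|\le|w(\cdot,0)|+\int_0^H|\partial_sw(\cdot,s)|\,ds,$$
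the maximal bound follows. Fatou's lemma extends it to all $\varphi\in L^2$.

The maximal bounds imply that $S,K,K'$ are bounded. For compactly supported densities, the differential equation and the condition on $\Gamma_0$ are inherited from $G$, and radiation follows from (10) with $s>t$. The maximal bounds extend these properties to all densities. ∎

## 6. Uniqueness and existence results

For a vector $Z\in\mathbb C^3$ at a point of $\Gamma$ put
$$R(Z)=2\operatorname{Re}\big(\bar Z_3\,Z\cdot\nu\big)-\nu_3|Z|^2.$$
Expanding the squares gives, for $\zeta\in\mathbb C$,
$$R(Z+\zeta\nu)=R(Z)+2\operatorname{Re}(\bar\zeta Z_3)+\nu_3|\zeta|^2,\tag{11}$$
$$R(Z)=J|Z\cdot\nu|^2-\nu_3\big|Z-J(Z\cdot\nu)e_3\big|^2.\tag{12}$$

**Lemma 6.** *For every $\mu\ge0$ the operator $A'+2\mu I$ is bounded below. Moreover $\|\psi\|\le B_*\|A'\psi\|$ for all $\psi\in L^2(\Gamma)$.*

*Proof.* Let $u=\mathcal S\psi$ and $N=\nu\cdot\nabla u^-$. Let $F\ge0$ be the flux of $u$ through $\Gamma_H$, where $H>f_+$. The vector fields
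$$\operatorname{Im}(\bar u\nabla u),\qquad2\operatorname{Re}(\partial_3\bar u\,\nabla u)-\big(|\nabla u|^2-k^2|u|^2\big)e_3$$
are divergence free off $\Gamma$. By Lemma 5 they are integrable on slabs, so the divergence theorem has no contribution from horizontal infinity.

Apply it on $\{0<x_3<f-\epsilon\}$ and on $\{f+\epsilon<x_3<H\}$, and let $\epsilon\to0$ by dominated convergence. The first field gives
$$\operatorname{Im}\int_\Gamma\bar uN=0,\qquad F=-\operatorname{Im}\int_\Gamma\bar u\psi.\tag{13}$$
The upward flux of the second field through $\Gamma_0$ is $\int_{\Gamma_0}|\partial_3u|^2\ge0$. Through $\Gamma_H$ it is at most $2kF$, by (1). Hence
$$\int_\Gamma\big(R(\nabla u^-)+k^2\nu_3|u|^2\big)\ge0,\qquad\int_\Gamma\big(R(\nabla u^+)+k^2\nu_3|u|^2\big)\le2kF.\tag{14}$$
Subtracting these, and using (9) and (11), gives
$$\int_\Gamma\nu_3|\psi|^2\le2\operatorname{Re}\int_\Gamma\bar\psi\,\partial_3u^-+2kF.\tag{15}$$

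Put $N_\mu=N+\mu\psi$. By (9), $\frac12(A'+2\mu I)\psi=N_\mu-i\eta u$. So (13) gives
$$\tfrac14\|(A'+2\mu I)\psi\|^2=\|N_\mu\|^2+\eta^2\|u\|^2+2\eta\mu F.\tag{16}$$

*The case $\mu>0$.* The vector $Z=\nabla u^-+\mu\psi\nu$ has normal component $N_\mu$. By (11), (14) and (15), and then by (12),
$$\mu(1+\mu)\int_\Gamma\nu_3|\psi|^2\le\int_\Gamma\big(R(Z)+k^2\nu_3|u|^2\big)+2k\mu F\le L'\|N_\mu\|^2+k^2\|u\|^2+2k\mu F.$$
The right side is at most a constant times (16), which proves the lower bound.

*The case $\mu=0$.* The vector $\tau=\nabla u^--JNe_3$ is tangential, so
$$|\tau_3|^2\le\frac{|\nabla f|^2}{J^2}|\tau|^2\le\frac{L^2}{L'}\nu_3|\tau|^2.$$
By (12) and (14), $\int_\Gamma\nu_3|\tau|^2\le L'\|N\|^2+k^2\|u\|^2$. Since $\partial_3u^-=JN+\tau_3$, we obtain
$$\|\partial_3u^-\|\le(L'+L)\|N\|+\big(L/\sqrt{L'}\big)k\|u\|.$$
By (13), $F\le\|u\|\|\psi\|$. So (15), the Cauchy–Schwarz inequality and (16) give
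$$\|\psi\|\le2L'\big(\|\partial_3u^-\|+k\|u\|\big)\le2B_*\big(\|N\|^2+\eta^2\|u\|^2\big)^{1/2}=B_*\|A'\psi\|.\qquad∎$$

*Proof of Theorem 2.* Boundedness is part of Lemma 5.

*Invertibility.* For large $\mu$ the operator $A'+2\mu I$ is invertible by a Neumann series. If $0$ were in the spectrum of $A'$, the half-line $(-\infty,0]$ would contain a boundary point of that spectrum. Such a point is an approximate eigenvalue, which Lemma 6 excludes. So $A'$ and its transpose $A$ are invertible, and both inverses have norm at most $B_*$.

*Existence.* By Lemma 5, $v=2(\mathcal D-i\eta\mathcal S)A^{-1}g$ solves the boundary value problem.

*Uniqueness.* Let $v$ be a solution with $g=0$, and fix $x_0\in D$. We construct a Green's function from the direct combined equation, as is done for bounded obstacles in [9]. The field $u^i=G(\cdot,x_0)$ and its gradient are $O(|\tilde x|^{-2})$ on slabs. We may therefore define
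$$w=u^i-\mathcal S\psi,\qquad\psi=2(A')^{-1}\big(\partial_\nu u^i-i\eta u^i\big).$$
By (9), $\nu\cdot\nabla w^-=i\eta w$ on $\Gamma$. The first identity in (13) also holds for $w$, with the same proof. It gives $\eta\|w\|^2=0$, so $w$ vanishes on $\Gamma$.

For $h>0$ let $v_h(x)=v(x+he_3)$. As $v$ is dominated, interior elliptic estimates put $v_h$ in $H^2(D\setminus\overline{U_H})$ for every $H>f_+$. In particular $v_h$ and $\nabla v_h$ are dominated.

Apply Green's second identity to $v_h$ and $w$ on $\{f+\epsilon<x_3<H\}$, with $\Gamma_H$ above both $\Gamma$ and $x_0$. The integral over $\Gamma_H$ vanishes, because both functions radiate and $z$ is even. Letting $\epsilon\to0$ gives
$$v(x_0+he_3)=\int_\Gamma v_h\,\nu\cdot\nabla w^+\,ds.$$
Here $\nabla w^+\in L^2(\Gamma)$, and $\|v_h\|\to0$ as $h\to0$ by dominated convergence. Hence $v(x_0)=0$. ∎
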